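\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\pp{\mathbb{P}}
\newcommand\A{\mathcal{A}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title{On finite amoeba bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nisse and Sottile conjectured that the amoeba of an irreducible variety is a finite intersection of hypersurface amoebas only if the variety is an independent complete intersection. We disprove this in every codimension $\ge 2$, by showing that a linear space has a finite amoeba basis exactly when its matroid is series--parallel. We also give two Galois conjugate smooth threefolds of which only one has a finite amoeba basis.
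\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a closed subvariety of the torus $T=(\C^*)^n$. The \emph{amoeba} $\A(V)\subset\R^n$ is the image of $V$ under the map $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$. If $V$ is the zero set of a Laurent polynomial $f$, we write $\A(f)$ for $\A(V)$. A set $B$ of Laurent polynomials vanishing on $V$ is an \emph{amoeba basis} of $V$ if
$$
\A(V)=\bigcap_{f\in B}\A(f).
$$
By a theorem of Purbhoo \cite{Pu}, the whole ideal of $V$ is an amoeba basis. The tropicalization of $V$ is always cut out by finitely many elements of the ideal \cite{BJSST}, and Schroeter and de Wolff \cite{SdW} raised the problem of deciding when the same holds for the amoeba. They treated zero-dimensional linear systems, and Nisse \cite{Ni} treated zero-dimensional varieties.

In positive dimension, Nisse and Sottile \cite{NS} singled out the following class. A variety of codimension $c$ is an \emph{independent complete intersection} if it is defined by Laurent polynomials $f_1,\dots,f_c$ such that the linear spaces parallel to the affine spans of their Newton polytopes form a direct sum. Up to isogeny, such a variety is a product of hypersurfaces and a torus, and $f_1,\dots,f_c$ is an amoeba basis. They conjectured that there are no other irreducible examples.

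\begin{conj*}[Nisse--Sottile \cite{NS}]
An irreducible subvariety of $T$ has a finite amoeba basis if and only if it is an independent complete intersection.
\end{conj*}

We solve the problem of Schroeter and de Wolff for all linear spaces, and the answer contradicts the conjecture. Let $L\subset\C^n$ be a linear subspace. A \emph{circuit form} of $L$ is a nonzero linear form which vanishes on $L$ and has minimal support. Up to scalars there are finitely many of them. We set
$$
L^\circ:=L\cap T,\qquad |L|:=\{(|z_1|,\dots,|z_n|)\ :\ z\in L\}\subset\R^n_{\ge0}.
$$

\begin{thm}\label{thm:main}
Let $L\subset\C^n$ be a linear subspace not contained in a coordinate hyperplane. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L^\circ$ has a finite amoeba basis;
\item $\R^n\setminus\A(L^\circ)$ is a finite union of open convex sets;
\item $|L|$ is convex;
\item the matroid of $L$ is series--parallel, that is, it has no minor isomorphic to $U_{2,4}$ or to $M(K_4)$;
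\item the circuit forms of $L$ are an amoeba basis of $L^\circ$.
\end{enumerate}
\end{thm}

In (i) the polynomials may have any degree. The theorem also holds for the projectivization $L^\circ/\C^*\subset T/\C^*$, and hence for affine subspaces: an amoeba basis of the projectivization pulls back to one of $L^\circ$, and a circuit form descends to $T/\C^*$ after division by a coordinate.

The closest earlier results come from distance geometry. If $L$ is the space of edge vectors of the plane realizations of a graph, then (v) says that all edge lengths satisfying the polygon inequalities can be realized. In this case the equivalence of (iv) and (v) follows from work of Laurent \cite{La} and of Belk and Connelly \cite{BC}, and our proof that (iv) implies (v) is the usual series--parallel induction. The main new step is that (ii) implies (iii). It shows that whenever the circuit forms fail to be an amoeba basis, so does every other finite set of polynomials.

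\begin{introcor}\label{cor:counter}
For $c\ge2$, let $X_c\subset(\C^*)^{2c+2}/\C^*$ be the smooth irreducible variety of codimension $c$ defined by
$$
z_0+w_0=z_1+w_1=\dots=z_c+w_c .
$$
Then $X_c$ has a finite amoeba basis, but it is not an independent complete intersection, nor an irreducible component of one. In particular, the conjecture of Nisse and Sottile is false.
\end{introcor}

The first example is the threefold $1+x_1=x_2+x_3=x_4+x_5$ in $(\C^*)^5$. These varieties are not degenerate, since their amoebas have nonempty interior.

One might try to repair the conjecture by enlarging the class of independent complete intersections. Our last result shows that, for nonlinear varieties, no condition invariant under the automorphisms of the field $\C$ can give the right class.

\begin{thm}\label{thm:galois}
For $\lambda\in\C^*$, let $V_\lambda\subset(\C^*)^5$ be defined by
$$
(1-yu)u'=1+u,\qquad (1-\lambda yv)v'=1+v .
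$$
Then $V_\lambda$ is an irreducible threefold, smooth for $\lambda\ne1$, and it has a finite amoeba basis if and only if $\lambda$ is real and positive. In particular, $V_{\sqrt2}$ has a finite amoeba basis and its Galois conjugate $V_{-\sqrt2}$ does not.
\end{thm}

\noindent{\bf Notation.}
We index the coordinates by a finite set $E$. We write $z$ for points of $\C^E$, $m$ for their vectors of absolute values, and $x$ for points of the target of $\Log$. Quotients of vectors are taken coordinate by coordinate. The annihilator of $L$ under the pairing $\sum_e a_ez_e$ is denoted by $L^\perp$.

\section{Preliminaries}

We collect here the facts on amoebas and matroids that we use, and we prove the two lemmas on convexity from which our nonexistence statements follow. We refer to \cite{Ox} for matroids and to \cite{BCR} for semialgebraic sets.

\subsection{Amoebas and convex sets}\label{sub:convex}
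Amoebas are closed, because $\Log$ is proper. If $f\neq0$, then $\R^n\setminus\A(f)$ has finitely many connected components, and they are convex (\cite[Ch.~6]{GKZ}, \cite{FPT}). Therefore, if $V$ has a finite amoeba basis, then $\R^n\setminus\A(V)$ is a finite union of open convex sets. This property is inherited by the intersection of $\A(V)$ with any affine subspace. For plane sections it has the following consequence.

\begin{lm}\label{lm:polygon}
Let $K\subset\R^2$ be compact and connected. If $\R^2\setminus K$ is a finite union of convex sets, then the convex hull $\widehat K$ of $K$ has finitely many extreme points.
\end{lm}

\begin{proof}
For each extreme point $P$, choose an outer normal $n_P$ to a supporting line at $P$. Then $P\in K$, and $P+tn_P\notin\widehat K$ for $t>0$. One of the given convex sets contains $P+tn_P$ for a sequence of values $t\to0^+$, hence for all small $t>0$.

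If there are infinitely many extreme points, the same convex set $U$ occurs for four of them, say $P_1,\dots,P_4$ in cyclic order. Let $\sigma\subset U$ be the segment joining $P_1+tn_{P_1}$ to $P_3+tn_{P_3}$, and let $\ell$ be the line containing it. For small $t$, the segment $\sigma$ meets the interior of the quadrilateral $P_1P_2P_3P_4$, while its endpoints are not in $\widehat K$. Thus $\ell\cap\widehat K\subset\sigma$, and $\ell$ does not meet $K$. But $\ell$ separates $P_2$ from $P_4$, which contradicts the connectedness of $K$.
\end{proof}

\subsection{Linear spaces and matroids}\label{sub:matroids}
The matroid of a subspace $L\subset\C^E$ records the linear dependences among the functions $z_e|_L$. Its circuits are the supports of the circuit forms, and its cocircuits are the minimal supports of nonzero vectors of $L$. It is \emph{simple} if the $z_e|_L$ are nonzero and pairwise non-proportional. Deleting $e$ corresponds to projecting $L$ to $\C^{E\setminus\{e\}}$, and contracting $e$ corresponds to projecting $L\cap\{z_e=0\}$.

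By a theorem of Brylawski (\cite{Br}, see also \cite{Ox}), every connected component of a matroid with no $U_{2,4}$ or $M(K_4)$ minor is built from a single element by series and parallel extensions. We need only the following consequence.

\begin{prop}\label{prop:SP}
A nonempty matroid with no minor isomorphic to $U_{2,4}$ or $M(K_4)$ has a circuit or a cocircuit with at most two elements.
\end{prop}

Let $P(L)\subset\R^E_{\ge0}$ be the polyhedral cone defined by the \emph{circuit inequalities}
\begin{equation}\label{eq:circuit}
|a_e|\,m_e\le\sum_{f\ne e}|a_f|\,m_f ,
\end{equation}
where $\sum_f a_fz_f$ runs over the circuit forms and $e$ runs over the support of the form. By the triangle inequality,
\begin{equation}\label{eq:sandwich}
|L|\subset P(L),\qquad
\A(L^\circ)\subset\bigcap_{\ell\ \text{circuit form}}\A(\ell)\subset\{x\ :\ \exp x\in P(L)\}.
\end{equation}

\subsection{Convex boundaries of linear amoebas}
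The next lemma says that a convex piece of boundary which involves all the coordinates can occur only for a hyperplane.

\begin{lm}\label{lm:local}
Let $L\subset\C^F$ be a linear subspace. Let $\rho$ be a real analytic function on an open subset of $\R^F$ whose first partial derivatives are all nowhere zero. Suppose that $S:=\{\rho=0\}$ is nonempty, and let $s\colon S\to L^\circ$ be a real analytic section of $\Log$. Assume that:
\begin{itemize}
\item[(a)] $\rho\circ\Log\le0$ on a neighbourhood of $s(S)$ in $L^\circ$;
\item[(b)] the second fundamental form of $S$ is semidefinite at every point.
\end{itemize}
Then $L$ is a hyperplane $\sum_{e\in F}a_ez_e=0$ with all $a_e\ne0$, and there is $x\in S$ such that one of the inequalities \eqref{eq:circuit} is an equality at $m=\exp x$.
\end{lm}

\begin{proof}
Set $n:=\#F$ and $c:=n-\dim L$. After shrinking $S$, we may assume that it is connected and that its Gauss map has constant rank. Fix $x\in S$, and put $p:=s(x)$ and $\nu:=d\rho_x\in\R^F$.

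By (a), the function $\rho\circ\Log$ has a local maximum at $p$. Hence $\re\sum_e\nu_e\xi_e/p_e=0$ for all $\xi\in L$, and since $L$ is a complex subspace we get
\begin{equation}\label{eq:crit}
\nu/p\in L^\perp .
\end{equation}
In particular $c\ge1$, and no coordinate vanishes identically on $L^\perp$.

By \eqref{eq:crit}, the germ of holomorphic function $\phi:=\sum_e\nu_e\log z_e$ on $L$ has a critical point at $p$. Let $H$ be its Hessian, a complex quadratic form on $L$. The function $\re\phi\circ s$ is the restriction to $S$ of the linear function $\nu$. So, up to a nonzero factor, the second fundamental form of $S$ at $x$ is
$$
q=\re H\circ ds_x .
$$
The real subspace $W:=ds_x(T_xS)\subset L$ has dimension $n-1$. Therefore the complex subspace $N:=W\cap iW$ satisfies
$$
\dim_\R N\ge 2(n-1)-2(n-c)=2(c-1).
$$
By (b) the form $\re H$ is semidefinite on $W$. Since $H(i\xi)=-H(\xi)$, it vanishes on $N$. A null vector of a semidefinite form lies in its kernel, so $N\subset ds_x(\ker q)$.

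Let $\Lambda\subset S$ be the fibre of the Gauss map through $x$. It is a submanifold with $T_x\Lambda=\ker q$. Along $\Lambda$ the differential of $\rho$ is proportional to $\nu$, so \eqref{eq:crit}, applied at the points of $\Lambda$, gives a map
$$
\psi\colon\Lambda\longrightarrow\pp(L^\perp),\qquad x'\longmapsto[\nu/s(x')].
$$
The differential at $p$ of $z\mapsto[\nu/z]$ has kernel $\C p$. We have $N\cap\C p=0$, because $d\Log_p$ is injective on $W$ and kills $ip$. Hence $\psi$ has rank at least $2(c-1)=\dim_\R\pp(L^\perp)$ at $x$, and its image has nonempty interior. Thus $\nu/b\in L$ for all $b$ in a nonempty open subset of $L^\perp$. Equivalently,
\begin{equation}\label{eq:dual}
\sum_{e\in F}\nu_e\,\frac{db_e}{b_e}=0\quad\text{on }L^\perp .
\end{equation}

Partition $F$ into classes $F_1,\dots,F_k$, where two indices are in the same class if the corresponding coordinates are proportional on $L^\perp$. For $e\in F_j$ write $b_e=a_e\mu_j$, where $a_e\in\C^*$ and $\mu_j$ is a linear form on $L^\perp$. These data do not depend on $x$. The residue of \eqref{eq:dual} along $\mu_j=0$ gives $\sum_{e\in F_j}\nu_e=0$. Evaluating $b_e=a_e\mu_j$ at $b=\nu/p$ gives
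\begin{equation}\label{eq:collinear}
\nu_e=\mu_j(\nu/p)\,a_ep_e\qquad(e\in F_j).
\end{equation}
The sign $\epsilon_e$ of $\nu_e$ is constant on $S$, so every $x\in S$ satisfies the $k$ equations
$$
h_j(x):=\sum_{e\in F_j}\epsilon_e|a_e|\exp(x_e)=0 .
$$
Their differentials are nonzero and involve disjoint sets of variables. As $S$ is a hypersurface, it follows that $k=1$. So $c=1$ and $L=\{\sum_e a_ez_e=0\}$.

It remains to determine the signs. Both signs occur, since $\sum_e\nu_e=0$. The function $h_1$ is a local equation of $S$ with nonzero differential, so by (a) the function $h_1\circ\Log$ does not change sign near $p$. Use the coordinates $w_e:=\mu_1(\nu/p)\,a_ez_e$. Then $L$ is given by $\sum_e w_e=0$, the point $p$ is $w=\nu$ by \eqref{eq:collinear}, and $h_1\circ\Log$ is a positive multiple of $\sum_e\epsilon_e|w_e|$. If $e\neq f$ and $\epsilon_e=\epsilon_f$, move $w_e$ to $\nu_e+it$ and $w_f$ to $\nu_f-it$, with $t\neq0$ small and real. We stay in $L$, and $h_1\circ\Log$ takes the sign $\epsilon_e$. Hence one of the two signs occurs exactly once, and $h_1(x)=0$ is the equality case of a circuit inequality.
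\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Clearly (v) implies (i), and we saw in \S\ref{sub:convex} that (i) implies (ii). We first prove that (ii) implies (iii) when the matroid of $L$ is simple. We then remove this assumption and prove the two remaining implications.

\subsection{Special case: the matroid is simple}\label{sub:simple}
Write $\A:=\A(L^\circ)$, and assume that $\R^E\setminus\A$ is the union of finitely many open convex sets $U_j$. We show that $|L|=P(L)$. If $\partial\A$ is empty, then $\A=\R^E$ and there is nothing to prove. Otherwise we claim that:
\begin{itemize}
\item[($*$)] $\A$ has nonempty interior, and for every $x\in\partial\A$ some circuit inequality is an equality at $\exp x$.
\end{itemize}
The second condition is closed in $x$. So it is enough to check it at one point of an arbitrary nonempty relatively open subset $S\subset\partial\A$, and we are free to shrink $S$.

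The set $\exp\A$ is semialgebraic, and the map $L^\circ\to\exp\A$ has a semialgebraic section. By stratifying, we may assume that $S$ is a connected real analytic submanifold and that there is a real analytic section $s\colon S\to L^\circ$ of $\Log$. The finitely many closed sets $\overline{U}_j$ cover $S$, so we may also assume that $S$ lies in one of them, say $\overline U$. As $S\subset\A$, we have $S\subset\partial U$. Hence for every $x\in S$ there is a linear function $\nu\ne0$ with
\begin{equation}\label{eq:support}
\nu(x')\ge\nu(x)\qquad\text{for all }x'\in S .
\end{equation}

Fix $x\in S$, and let $B$ be a small neighbourhood of $x$ with $B\cap\partial\A=B\cap S$. Each connected component of $B\setminus S$ is either contained in $\A$ or disjoint from it. Since $x\in\partial\A$, they are not all contained in $\A$. Suppose that they are all disjoint from $\A$. By \eqref{eq:support}, the pluriharmonic function $\nu\circ\Log$ then has a local minimum at $s(x)$, so it is constant near this point. This gives $\sum_e\nu_e\,dz_e/z_e=0$ on $L$, which is impossible because the hyperplanes $z_e=0$ of $L$ are distinct. So $B\setminus S$ is disconnected for all small $B$. It follows that $S$ is a hypersurface and that $\A$ fills exactly one side of it. In particular $\A$ has nonempty interior.

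Shrinking again, write $S=\{\rho=0\}$ and $\A\cap B=\{\rho\le0\}$, with $\rho$ real analytic on $B$ and $d\rho$ nowhere zero. By \eqref{eq:support}, the second fundamental form of $S$ is semidefinite. Let $F\subset E$ be the set of indices $e$ such that $\partial\rho/\partial x_e$ does not vanish identically on $S$. The vector fields $\partial/\partial x_e$ with $e\notin F$ are tangent to $S$. So, after a last shrinking and a change of local equation, we may assume that:
\begin{itemize}[label=-]
\item $S=S_F\times B'$, where $S_F\subset\R^F$ is a hypersurface and $B'\subset\R^{E\setminus F}$ is a box;
\item $\rho$ depends only on the $x_e$ with $e\in F$, and its derivatives with respect to these variables are nowhere zero.
\end{itemize}

Let $L_F\subset\C^F$ be the projection of $L$. Fix a point of $B'$. Composing $s$ with $L\to L_F$, we get a section $S_F\to L_F^\circ$ of $\Log$. Since $L\to L_F$ is open, we have $\rho\circ\Log\le0$ near the image of this section, and Lemma \ref{lm:local} applies. Thus $L_F$ is a hyperplane whose equation has full support, so that this equation is a circuit form of $L$. Moreover one of its circuit inequalities is an equality at some point of $\exp S$. This proves ($*$).

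Let $P^\circ\subset\R^E_{>0}$ be the open convex set on which all circuit inequalities are strict. By ($*$) and \eqref{eq:sandwich}, the set $P^\circ$ meets $\exp\A$ and does not meet $\exp\partial\A$. As it is connected, it is contained in $\exp\A\subset|L|$. Being nonempty, $P^\circ$ is dense in $P(L)$. Finally $|L|$ is closed, so $|L|=P(L)$. In particular $|L|$ is convex.

\subsection{Conclusion of the proof}\ \par
\emph{(ii) implies (iii).} Choose one coordinate in each class of coordinates that are proportional on $L$, and let $L'$ be the projection of $L$ to the chosen ones. The matroid of $L'$ is simple. The amoeba of $L^\circ$ is the image of that of $(L')^\circ$ under an injective affine map, so $L'$ satisfies (ii). By \S\ref{sub:simple} the set $|L'|$ is convex, and $|L|$ is a linear image of it.

\medskip
\emph{(iii) implies (iv).} Deleting $e$ replaces $|L|$ by a projection, and contracting $e$ replaces it by its intersection with $m_e=0$. Both operations preserve convexity. So it is enough to show that $|L|$ is not convex when the matroid of $L$ is $U_{2,4}$ or $M(K_4)$.

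These matroids are simple. It follows that the functions $|z_e|$ are linearly independent on $L$: at a general point of the hyperplane $z_e=0$, the function $|z_e|$ is the only one that is not differentiable. If $|L|$ were convex, it would therefore have nonempty interior. The map $L\to|L|$ is semialgebraic and constant on the orbits of the unit circle, so we would have
$$
\#E\le2\dim L-1 .
$$
This fails in both cases, since $(\#E,\dim L)$ is $(4,2)$ or $(6,3)$.

\medskip
\emph{(iv) implies (v).} By \eqref{eq:sandwich} it suffices to show that $P(L)\subset|L|$. We argue by induction on $\#E$, allowing $L$ to lie in coordinate hyperplanes. The case $E=\emptyset$ is trivial. Let $m\in P(L)$. The circuit forms of a coordinate projection of $L$ are circuit forms of $L$. So, by induction, for every $e\in E$ there is $z\in L$ with $|z_f|=m_f$ for all $f\ne e$. We now use Proposition \ref{prop:SP}.

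If $e$ lies in a circuit with one or two elements, then the inequalities of that circuit force $|z_e|=m_e$. If $\{e\}$ is a cocircuit, then $z_e$ can be changed freely without leaving $L$. In both cases $m\in|L|$.

There remains the case of a cocircuit $\{e,f\}$. Rescaling the coordinates has the same effect on $|L|$ and on $P(L)$. So we may assume that $L$ contains the vector with $z_e=1$, $z_f=-1$ and all other entries zero. Write $z''$ and $m''$ for the entries indexed by $E\setminus\{e,f\}$. Then
$$
L=\{z\ :\ (z_e+z_f,z'')\in L'\},
$$
where $L'$ is obtained from $L$ by contracting $f$. The circuit forms of $L$ come from those of $L'$ by substituting $z_e+z_f$ for the first variable. Consider
$$
I:=\{t\ge0\ :\ (t,m'')\in P(L')\},\qquad J:=\big[\,|m_e-m_f|,\ m_e+m_f\,\big].
$$
The set $I$ is nonempty, because $m''$ is realized by a point of $L$. It is the intersection of $[0,\infty)$ with finitely many half-lines. Indeed, a circuit form $z_e+z_f+\sum_g a_gz_g$ imposes the conditions
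$$
t\le\sum_g|a_g|m_g,\qquad t\ge|a_h|m_h-\sum_{g\ne h}|a_g|m_g ,
$$
where $g,h\notin\{e,f\}$ and $a_h\neq0$. Since $m\in P(L)$, the first condition holds for $t=|m_e-m_f|$ and the second for $t=m_e+m_f$. So each of the half-lines meets $J$. As their intersection $I$ is nonempty, it meets $J$ too.

Pick $t\in I\cap J$. By induction there is $(w,z'')\in L'$ with absolute values $(t,m'')$. As $|w|\in J$, we can write $w=z_e+z_f$ with $|z_e|=m_e$ and $|z_f|=m_f$. Thus $m\in|L|$, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Corollary \ref{cor:counter}}

The linear forms vanishing on $X_c$ are the $\sum_i a_i(z_i+w_i)$ with $\sum_i a_i=0$. So the circuit forms are the $z_i+w_i-z_j-w_j$, and the matroid is that of the series--parallel graph $K_{2,c+1}$. By Theorem \ref{thm:main} these forms give an amoeba basis. One can also see this directly: it is the statement that the intervals $\big[\,\big||z_i|-|w_i|\big|,\ |z_i|+|w_i|\,\big]$ have a common point as soon as they meet in pairs.

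Let $M\subset\R^{2c+2}$ be the hyperplane of vectors with sum zero, that is, the real span of the characters of $(\C^*)^{2c+2}/\C^*$. Suppose that $X_c$ is a component of $\{f_1=\dots=f_c=0\}$, where the subspaces $M_k\subset M$ parallel to the Newton polytopes of the $f_k$ form a direct sum. Replacing $f_k$ by an irreducible factor that vanishes on $X_c$ can only shrink $M_k$, so we may assume that $f_k$ is irreducible. We have $M_k\ne0$ for all $k$.

Let $T_k$ be the quotient torus whose characters are the lattice points of $M_k$, and let $V_k\subset T_k$ be the irreducible hypersurface defined by $f_k$. The homomorphism $\pi$ from the ambient torus to $\prod T_k$ is surjective, and $X_c$ is a component of $\pi^{-1}(\prod V_k)$. So $X_c$ is invariant under the identity component of $\ker\pi$, and it maps onto $\prod V_k$. Hence, in suitable linear coordinates,
\begin{equation}\label{eq:product}
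\A(X_c)=\A(V_1)\times\dots\times\A(V_c)\times\R^d .
\end{equation}

Let $x$ be a point near which $\A(X_c)$ is one side of a smooth hypersurface, and let $\nu\in M$ be the outer conormal at $x$. We claim that $\nu$ lies in one of the $M_k$. By \eqref{eq:product} we can write $\nu=\sum\nu_k$ with $\nu_k\in M_k$. Suppose that two of the summands, say $\nu_1$ and $\nu_2$, are nonzero. Choose vectors $\xi_1$ and $\xi_2$ in the first two factors with $\nu(\xi_1)=1$ and $\nu(\xi_2)=-2$. For small $t>0$ the amoeba contains $x$ and $x+t(\xi_1+\xi_2)$, but not $x+t\xi_1$. This contradicts \eqref{eq:product}, and the claim follows.

Now fix $j\ge1$. Consider the points where $|z_0|=|w_0|+|z_j|+|w_j|$ and where $|z_i|=|w_i|$ is large for $i\ne0,j$. All the other circuit inequalities are strict there, so the claim applies. The conormal has entries $(|z_0|,-|w_0|,-|z_j|,-|w_j|)$ in these four coordinates and is zero elsewhere. Such conormals fill an open subset of the space $N_j\subset M$ of vectors supported on the four coordinates. Thus each $N_j$ lies in some $M_k$. All the $N_j$ contain the exponent of the character $z_0/w_0$, so they lie in the same $M_k$. They span $M$, hence $M_k=M$. This is impossible for $c\ge2$. \qed

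\section{Proof of Theorem \ref{thm:galois}}

Set $f:=(1-yu)u'-(1+u)$ and $g:=(1-\lambda yv)v'-(1+v)$. Every fibre of $y\colon V_\lambda\to\C^*$ is a product of two curves, which are irreducible for $y\ne-1,-1/\lambda$. Every component of $V_\lambda$ has dimension at least $3$, so $V_\lambda$ is an irreducible threefold.

The derivatives of $f$ and $g$ with respect to $y$ are nowhere zero. On $V_\lambda$, the derivatives of $f$ with respect to $u$ and $u'$ vanish together only if $y=-1$. Similarly, those of $g$ with respect to $v$ and $v'$ vanish together only if $\lambda y=-1$. So for $\lambda\ne1$ the differentials $df$ and $dg$ are everywhere independent, and $V_\lambda$ is smooth.

\subsection{The case $\lambda>0$}
We show that $f,g$ is an amoeba basis. Take a point of $\A(f)\cap\A(g)$, and let $R,r,r'$ be the absolute values that it prescribes for $y,u,u'$. The triangle inequality for the four terms of $f$ gives
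$$
r'|1-Rr|\le1+r,\qquad |1-r|\le r'(1+Rr).
$$
So the function $|1+u|-r'|1-Ru|$ is $\ge0$ at $u=r$ and $\le0$ at $u=-r$, and it vanishes somewhere on the circle $|u|=r$. Hence $f=0$ has a solution with the prescribed absolute values and with $y=R$. The same argument, with $\lambda R>0$ in place of $R$, gives a solution of $g=0$ with the prescribed absolute values and again with $y=R$. Together they form a point of $V_\lambda$.

\subsection{The remaining values of $\lambda$}
Assume that $\lambda\notin\R_{>0}$ and that $V_\lambda$ has a finite amoeba basis. Put $R:=1/|\lambda|$ and fix $r$ with $0<r<\min(1,1/R)$. Let $K$ be the plane section of $\A(V_\lambda)$ given by $|y|=R$ and $|u|=|v|=r$. It is the image of the real $3$-torus defined by these equations under the smooth map $(F_1,F_2)$, where
$$
F_1:=\log|1+u|-\log|1-yu|,\qquad F_2:=\log|1+v|-\log|1-\lambda yv| .
$$
So $K$ is compact and connected. By Lemma \ref{lm:polygon} its convex hull is a polygon, possibly degenerate. Let $P$ be the vertex that is largest in the lexicographic order. For small $\varepsilon>0$, the function $F_1+\varepsilon F_2$ attains its maximum at every point of the $3$-torus lying over $P$.

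The function $F_1$ is maximal exactly for $u=r$ and $y=R$. Thus the points over $P$ are the $(R,r,v_0)$ such that $v_0$ maximizes $F_2|_{y=R}$ on the circle $|v|=r$. Each of them is critical for both $F_1$ and $F_1+\varepsilon F_2$, hence for $F_2$. The arguments of $v$ and of $\lambda yv$ are independent coordinates on the $3$-torus. On a circle $|\zeta|=r$, the critical points of $\log|1\pm\zeta|$ are the two real points. We conclude that
$$
v_0\in\R\quad\text{and}\quad\lambda Rv_0\in\R
$$
for every maximizer $v_0$. So $\lambda$ is real, and therefore negative. But then $\lambda R=-1$ and $F_2|_{y=R}$ is identically zero, so that $v_0=ir$ is a maximizer. This contradiction completes the proof. \qed

\end{document}
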